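# A short proof of decidability and standard completeness for local modal product logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal proved that local modal product logic, with crisp or valued accessibility, reduces effectively to propositional product logic with Δ, and hence is decidable and standard complete. We give one short proof for both cases. The tuples of truth values that finitely many formulas can take at a world form a first-order definable set, and Fourier–Motzkin elimination turns the definition into the required propositional formula. We also determine what happens over product algebras that are not linearly ordered: the valued theorem remains true, and the crisp one fails.

## 1. Introduction

### Known results

In modal product logic, $\Box$ and $\Diamond$ are interpreted by infima and suprema that need not be attained, and the finite model property fails. Hájek [8] proved decidability for witnessed models, in which they are attained. Cerami and Esteva [2] proved decidability of validity over all $[0,1]$-models with valued accessibility.

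The strongest result is due to Vidal [14, Theorems 3.3 and 6.1]. For both crisp and valued accessibility, she reduces local consequence to propositional product logic with Δ, and deduces decidability and standard completeness.

Hers is the only proof I know. It passes to predicate logic and invokes the Laskowski–Malekpour theorem [11] on completeness for quasi-witnessed models over a particular lexicographic sum. In the crisp case it then modifies tree models by truncating elements of that sum, encodes the result in eight families of propositional constraints, and rebuilds an infinite model from deformations of homomorphisms. The valued case needs a second construction.

### What is new

We prove Vidal's theorem (Theorem 1 below) from three short lemmas.

1. The possible tuples of truth values at a world are described by a classical first-order formula about the algebra.
2. Divisible product chains have effective quantifier elimination.
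3. Every product chain embeds in a divisible one, preserving all existing infima and suprema.

The first lemma is the new step. It gives a world *all* successors compatible with its intended values, as in classical normal forms [5] and type elimination [12]. Here there are infinitely many candidate successors, but they form a definable set. It therefore never matters whether an infimum is attained.

The other two lemmas are standard facts about ordered groups, adapted to product chains. For quantifier elimination in this setting see [1, 3]. We prove both in full.

The whole proof is in Section 3, and it treats crisp and valued models together. The only result about product logic that it imports is the description of product chains by ordered groups. It uses no predicate fuzzy logic, and does not assume decidability or standard completeness of the propositional logic. Our reduction formula is the output of an algorithm rather than an explicit list of constraints, and we claim no complexity bound.

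### The class of algebras

The general semantics of fuzzy logic is normally taken over *chains*, that is, linearly ordered algebras. This is how it is described in [14, §3], and it is the setting of the theorem from [11] on which [14] relies. The definitions in [14, §2], read literally, also admit non-linear product algebras.

Section 4 settles that reading. The crisp statement is then false, so the restriction to chains is needed. The valued statement remains true, and we prove it. The proof of Theorem 1 does not depend on Section 4.

## 2. Definitions and statement

**Algebras.** Let $G$ be a totally ordered abelian group, written multiplicatively. Put
$$P(G)=\{g\in G: g\le 1\}\cup\{0\},$$
where $0$ is a new least, absorbing element. Let $x\to y$ be $1$ if $x\le y$, and $y/x$ otherwise, with $0/x=0$.

The *standard product algebra* is $[0,1]=P(\mathbb R_{>0})$. *Product algebras* are the members of the variety it generates. Their lattice operations are term-definable, and they satisfy $xy\le z\iff x\le y\to z$. We write $\neg x=x\to0$ and $x\leftrightarrow y=(x\to y)\wedge(y\to x)$.

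We ignore the one-element algebra, which refutes nothing. The product chains are then, up to isomorphism, exactly the algebras $P(G)$ ([9]; see also [7, §4.1]). Call $P(G)$ *divisible* if $G$ is nontrivial and each of its elements has an $n$-th root for every $n\geq1$. The chain $[0,1]$ is divisible.

On a chain, put $\Delta 1=1$ and $\Delta x=0$ for $x<1$. The relation $\models_{\Pi_\Delta}$ is propositional consequence, meaning preservation of the value $1$, over all product chains with $\Delta$.

**Models.** Modal formulas are built from countably many variables using $0,1,\cdot,\to,\Box,\Diamond$. Following [6, 7], an *$A$-model* over a product algebra $A$ consists of a nonempty set $W$, a map $R:W^2\to A$, and values $e(v,\psi)\in A$. These values respect the propositional connectives and satisfy
$$
e(v,\Box\psi)=\inf_{w\in W}\bigl(R(v,w)\to e(w,\psi)\bigr),\qquad
e(v,\Diamond\psi)=\sup_{w\in W}R(v,w)\cdot e(w,\psi).
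$$
The infima and suprema are required to exist, so our models are the *safe* models of [14].

In the *crisp case* we admit only models in which $R$ takes values in $\{0,1\}$. In the *valued case* we admit all models. Fix either case.

For finite $\Gamma$, write $\Gamma\Vdash_A\varphi$ if, in every $A$-model, every world giving all of $\Gamma$ the value $1$ also gives $\varphi$ the value $1$. In [14], consequence from an infinite set is defined through its finite subsets, so finite $\Gamma$ suffices.

**Types.** Let $\Upsilon$ be a finite set of formulas. Its *atoms* are the variables and the formulas $\Box\psi$, $\Diamond\psi$ that occur in a member of $\Upsilon$ outside the scope of every modality. Denote the set of atoms by $\operatorname{At}(\Upsilon)$.

Treating the atoms as propositional variables turns each $\psi\in\Upsilon$ into a propositional formula $\psi^\circ$, written $\psi_{\langle0\rangle}$ in [14]. For a tuple $s\in A^{\operatorname{At}(\Upsilon)}$, let $s(\psi)$ be the value of $\psi^\circ$ at $s$.

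The *$\Upsilon$-type* of a world $v$ is the restriction $s$ of $e(v,\cdot)$ to $\operatorname{At}(\Upsilon)$. It satisfies $s(\psi)=e(v,\psi)$ for all $\psi\in\Upsilon$.

**Theorem 1 (Vidal).** *In both the crisp and the valued case, from a finite set $\Upsilon=\Gamma\cup\{\varphi\}$ one can compute a propositional formula $\Upsilon^\star$ with $\Delta$ such that the following are equivalent:*

- **(i)** *$\Gamma\Vdash_C\varphi$ for every product chain $C$;*
- **(ii)** *$\Gamma^\circ,\Upsilon^\star\models_{\Pi_\Delta}\varphi^\circ$;*
- **(iii)** *$\Gamma\Vdash_{[0,1]}\varphi$.*

*It is decidable whether these conditions hold.*

## 3. The proof

"First-order" always refers to classical first-order logic in the language $\{0,1,\cdot,\to,\le\}$, with variables ranging over truth values. We write $\Rightarrow$ for classical implication.

**Lemma 2 (types are definable).** *From a finite set $\Upsilon$ one can compute a first-order formula $\Phi_\Upsilon(s)$, with variables indexed by $\operatorname{At}(\Upsilon)$, such that for every product algebra $A$:*

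- **(a)** *the $\Upsilon$-type of any world of any $A$-model satisfies $\Phi_\Upsilon$ in $A$;*
- **(b)** *if $A$ is a complete lattice, every tuple satisfying $\Phi_\Upsilon$ in $A$ is the $\Upsilon$-type of a world of some $A$-model.*

*Proof.* We use induction on modal depth. If all atoms are variables, every tuple is the type of a one-world model, and we let $\Phi_\Upsilon$ be "true".

Otherwise, the set
$$\Upsilon'=\{\psi:\Box\psi\in\operatorname{At}(\Upsilon)\text{ or }\Diamond\psi\in\operatorname{At}(\Upsilon)\}$$
has smaller modal depth. A prospective successor is described by an edge weight $r\in A$ and a tuple $t\in A^{\operatorname{At}(\Upsilon')}$. In the crisp case we require $r\in\{0,1\}$. Let $N(s)$ be the set of such pairs $(r,t)$ that satisfy $\Phi_{\Upsilon'}(t)$ and
$$
s(\Box\psi)\le r\to t(\psi),\qquad r\cdot t(\chi)\le s(\Diamond\chi)
\tag{1}
$$
for all atoms $\Box\psi$ and $\Diamond\chi$ of $\Upsilon$. Let $\Phi_\Upsilon(s)$ say that, for all these atoms,
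$$
s(\Box\psi)=\inf_{(r,t)\in N(s)}\bigl(r\to t(\psi)\bigr),\qquad
s(\Diamond\chi)=\sup_{(r,t)\in N(s)}r\cdot t(\chi).
\tag{2}
$$
This is first-order. Indeed, membership in $N(s)$ is first-order, and by (1) the first equation amounts to
$$
\forall z\,\Bigl[\forall r,t\,\bigl((r,t)\in N(s)\Rightarrow z\le (r\to t(\psi))\bigr)\ \Rightarrow\ z\le s(\Box\psi)\Bigr].
$$
The second equation is dual.

(a) Let $s$ be the $\Upsilon$-type of $v$, and let $t_w$ be the $\Upsilon'$-type of $w$. By induction and the semantics, every pair $(R(v,w),t_w)$ lies in $N(s)$. These pairs alone already give the infima and suprema in (2). By (1), the other pairs in $N(s)$ do not change them.

(b) Suppose that $\Phi_\Upsilon(s)$ holds. For each $(r,t)\in N(s)$, induction gives a model with a world $w_{r,t}$ of $\Upsilon'$-type $t$. Take the disjoint union of these models and add a world $v$. Put $R(v,w_{r,t})=r$, and give all other new pairs weight $0$. Evaluate the variables at $v$ according to $s$, and arbitrarily where $s$ is undefined.

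Since $A$ is complete, this defines a model. The old worlds keep their truth values, because $0\to x=1$ and $0\cdot x=0$. By (2), the $\Upsilon$-type of $v$ is $s$. ∎

For example, in the crisp case over $[0,1]$, let $s(\Box p)=0$ and $s(\Box\neg\neg p)=1$. No finite model realizes this type. The construction realizes it with one successor for each positive value of $p$.

**Lemma 3 (Fourier–Motzkin elimination).** *From a first-order formula $\Phi(\bar x)$ one can compute a propositional formula $\Phi^\star(\bar x)$ with $\Delta$ such that, for every divisible chain $D$ and every tuple $\bar a$ in $D$,*
$$D\models\Phi(\bar a)\iff\Phi^\star(\bar a)=1.$$
*In particular, all divisible chains satisfy the same first-order sentences, and the set of these sentences is decidable.*

*Proof.* Write $D=P(G)$. The procedure below does not depend on $G$.

First remove the operation $\to$, at the cost of extra quantifiers. This is possible because $z=(x\to y)$ means "either $x\le y$ and $z=1$, or $y<x$ and $xz=y$". Write equations as pairs of inequalities. All atomic formulas now have the form $m\le m'$, where $m,m'$ are products of variables and constants.

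To eliminate quantifiers, it suffices to treat $\exists y\,\Psi(\bar x,y)$ with $\Psi$ quantifier-free. By disjunctive normal form and case distinction, we may assume that $\Psi$ consists of a specification of exactly which variables are $0$, together with a system of inequalities $m\le m'$ or $m<m'$.

Any inequality with a zero factor then has a known truth value. Delete it if it is true, and return "false" if it is false. Move the specification of $\bar x$ outside the quantifier. If $y=0$ was specified, no remaining inequality contains $y$, and we are done.

Otherwise, the remaining inequalities are inequalities in $G$. Add $y\le1$ and let $y$ range over $G$. After cancelling and raising to positive powers, each inequality that still involves $y$ is a strict or weak bound
$$l<y^n,\qquad l\le y^n,\qquad y^n<u,\qquad\text{or}\qquad y^n\le u.$$
Here $n\ge1$ is the same throughout, and $l,u$ are quotients of products of the nonzero variables among $\bar x$.

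Since $G$ is divisible and nontrivial, $y^n$ ranges over all of $G$, and $G$ is dense without endpoints. So the bounds have a common solution exactly when $l\le u$ for each lower bound $l$ and upper bound $u$, with strict inequality whenever either bound is strict. Replace the bounds by these conditions and clear denominators. This eliminates $y$.

We end with a Boolean combination of inequalities $m\le m'$. Replace each by $\Delta(m\to m')$, which takes only the values $0$ and $1$, and read the Boolean connectives as $\neg,\wedge,\vee$. This is $\Phi^\star$. If $\Phi$ is a sentence, then $\Phi^\star$ has no variables, so its value can be computed in $\{0,1\}$ and is independent of $D$. ∎

**Lemma 4 (divisible hull).** *Every product chain $C$ is a subalgebra of a divisible chain $D$ in such a way that all infima and suprema existing in $C$ are preserved. Hence every $C$-model is a $D$-model with the same truth values.*

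*Proof.* Let $C=P(G)$. If $G$ is trivial, take $D=[0,1]$. Otherwise take $D=P(H)$, where $H$ is the divisible hull of $G$. This is the group of formal roots $g^{1/n}$, ordered by $g^{1/n}\le1\iff g\le1$.

The empty infimum and supremum are clearly preserved. Let $a=\inf_C X$ with $X\neq\emptyset$, and let $d\in D$ be a nonzero lower bound of $X$. We must show $d\le a$.

Choose $n\ge1$ with $d^n\in G$. Then $d^n$ is a nonzero lower bound of $X$ in $C$. So $a\ne0$, and $a$ is also the infimum of $X$ in $G$. We have
$$d^n\le x_1\cdots x_n\qquad\text{for all }x_1,\dots,x_n\in X.$$
Translations of $G$ are order automorphisms, so they preserve infima. Taking the infimum in $G$ over $x_1,\dots,x_n$ in turn gives $d^n\le a^n$. Hence $d\le a$.

Now let $a=\sup_C X$. The case $a=0$ is trivial. Otherwise discard $0$ from $X$, so that $a=\sup_G X$. If $d\in D$ is an upper bound of $X$ and $d^n\in G$, the same argument with the inequalities reversed gives $a^n\le d^n$. Hence $a\le d$. ∎

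**Proof of Theorem 1.** Put $\Upsilon^\star=(\Phi_\Upsilon)^\star$, and consider the sentence
$$
\sigma:\qquad \exists s\,\bigl[\Phi_\Upsilon(s),\ \ s(\gamma)=1\text{ for all }\gamma\in\Gamma,\ \text{ and }\ s(\varphi)\ne1\bigr].
$$
We show that each of (i), (ii), (iii) fails exactly when $[0,1]\models\sigma$. That condition is decidable by Lemma 3.

Suppose $[0,1]\models\sigma$. Then (ii) fails by Lemma 3. By Lemma 2(b), (iii) fails, and therefore so does (i).

Conversely, suppose that (i) or (iii) fails. Lemma 4 gives a countermodel over a divisible chain $D$, and $D\models\sigma$ by Lemma 2(a). If instead (ii) fails in a chain $C$, then it fails in a divisible chain $D\supseteq C$, since the inclusion also preserves $\Delta$. Then $D\models\sigma$ by Lemma 3. In each case, Lemma 3 transfers $\sigma$ from $D$ to $[0,1]$. ∎

**Remarks.**

1. The formula $\Upsilon^\star$ has no auxiliary variables. Its solutions in $[0,1]$ are exactly the $\Upsilon$-types realized in standard models.
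2. The same proof works when $\Delta$ is allowed in modal formulas, since $\Delta$ is first-order definable and is preserved by inclusions of chains.
3. Lemma 2 uses nothing about the operations except $0\to x=1$ and $0\cdot x=0$. So local consequence is decidable over every complete lattice with finitely many operations that satisfies these two laws and has a decidable first-order theory. By Tarski's decision procedure for the real field, this includes $[0,1]$ with the Łukasiewicz and product connectives together. For that language, [10] gives PSPACE-completeness over finitely branching crisp frames. The present argument gives decidability over arbitrary frames.

## 4. Complement: algebras that are not chains

**Proposition 5.** *In the crisp case, $\Box(p\vee q)\Vdash_A\Box p\vee\Diamond q$ holds for every product chain $A$, but fails for some product algebra $A$.*

This entailment is one of Dunn's axioms for positive modal logic [4].

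*Proof.* Over a chain, the premise says that each successor gives $p$ or $q$ the value $1$. If some successor gives $q$ the value $1$, then $\Diamond q$ has value $1$. Otherwise $\Box p$ has value $1$.

Now let $A=(0,1]^2\cup\{(0,0)\}$. This is a subalgebra of $[0,1]^2$. It is closed under arbitrary coordinatewise suprema, so it is a complete lattice, and every valuation on a frame defines a model. Let $v$ have successors $w_1,w_2,\dots$, with
$$e(w_n,p)=(2^{-n},1),\qquad e(w_n,q)=(1,\tfrac12).$$
Then $e(v,\Box(p\vee q))=(1,1)$. The only lower bound in $A$ of the elements $(2^{-n},1)$ is $(0,0)$. Hence $e(v,\Box p)=(0,0)$ and $e(v,\Box p\vee\Diamond q)=(1,\frac12)$. ∎

**Proposition 6.** *In the valued case, the conditions of Theorem 1 imply $\Gamma\Vdash_A\varphi$ for every product algebra $A$.*

We use the basic theory of filters [7, §2.3]. A filter is a nonempty upward closed set that is closed under products. A proper filter $F$ is prime if $x\vee y\in F$ implies $x\in F$ or $y\in F$. In that case $A/F$ is a chain, and $F$ is the preimage of $1$. Every product algebra is a subdirect product of its chain quotients.

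*Proof.* Take a countermodel over $A$. We may assume that $A$ and $W$ are countable, by the Löwenheim–Skolem theorem applied to the two-sorted structure $(A,W,R,(e(\cdot,\psi))_\psi)$. We shall find a divisible chain satisfying the sentence $\sigma$ above.

**Step 1: rewriting the modal clauses.** Consider a world and a formula beginning with a modality. Its value $m$ is the infimum or supremum of the family $(x_w)_{w\in W}$ given by the semantics. Put
$$d_w=\neg m\vee(x_w\leftrightarrow m).$$
We claim that $\sup_w d_w=1$. Let $u$ be an upper bound of the $d_w$, so that $\neg m\le u$.

If $m=\sup x_w$, then $x_w=m(m\to x_w)\le mu$ for all $w$. Hence $m\le mu$.

If $m=\inf x_w$, then $m\le (x_w\to m)\le u$, and
$$\neg\neg m\wedge(u\to m)\ \le\ \neg\neg m\wedge\bigl((x_w\to m)\to m\bigr)\ \le\ x_w\vee m\ =\ x_w.$$
The middle inequality holds identically in $[0,1]$, hence in $A$. It follows that $\neg\neg m\wedge(u\to m)\le m$.

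Now pass to any chain quotient. If $m=0$ there, then $\neg m\le u$ gives $u=1$. If $m>0$, the two cases give $m\le mu$ and $m/u\le m$ respectively, so again $u=1$. Therefore $u=1$ in $A$.

**Step 2: generic quotients.** Call a homomorphism $h$ from $A$ onto a chain *generic* if $\sup_w h(d_w)=1$ for each of the countably many families from Step 1.

Such an $h$ preserves the infimum or supremum defining $m$ whenever $h(m)\neq0$. Indeed, a strictly better bound $z$ for the $h(x_w)$ would give $h(d_w)\le (z\leftrightarrow h(m))<1$ for all $w$.

*If $a\not\le b$ in $A$, then $h(a)>h(b)$ for some generic $h$.* We prove this by the method of Rasiowa and Sikorski [13].

Put $a_0=a\to b$, and enumerate all pairs consisting of an element $c\in A$ and a family $(d_w)$. At stage $j$, if $a_j\vee c=1$, put $a_{j+1}=a_j$. Otherwise use Step 1 to choose $d_w\not\le a_j\vee c$, and put
$$a_{j+1}=d_w\to(a_j\vee c).$$
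Then $a_0\le a_1\le\cdots$, and no $a_j$ equals $1$.

Let $F$ be maximal among the filters containing no $a_j$. If $x,y\notin F$, maximality gives $f\in F$ and $n,j$ with $fx^n\le a_j$ and $fy^n\le a_j$. Then $f(x\vee y)^n=fx^n\vee fy^n\le a_j$, so $x\vee y\notin F$. Thus $F$ is prime.

Let $h:A\to A/F$ be the quotient map. Since $h(a_0)<1$, we have $h(a)>h(b)$. If $h(c)<1$, then at the stage $j$ treating $c$ and $(d_w)$ we have $h(a_j\vee c)<1$. So some $d_w$ was chosen, and $h(a_{j+1})<1$ gives $h(d_w)>h(c)$. Hence $h$ is generic.

**Step 3: generic images of types.** *Let $h:A\to C$ be generic, and let $D\supseteq C$ be as in Lemma 4. For every finite $\Upsilon$ and every world $v$, the image $s$ under $h$ of the $\Upsilon$-type of $v$ satisfies $\Phi_\Upsilon$ in $D$.*

We use induction on modal depth, for all generic $h$ at once. Depth zero is trivial. Let $t_w$ be the $\Upsilon'$-type of $w$. By induction, the pairs $(h(R(v,w)),h\circ t_w)$ belong to $N(s)$. By Step 2 and Lemma 4, equation (2) therefore holds for every modal atom with nonzero $s$-value. For a diamond with $s$-value $0$, it follows from (1).

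It remains to treat an atom with $s(\Box\psi)=0$. Let $c\in A$ be the meet of the following elements, as $\Box\chi$ and $\Diamond\chi$ range over the atoms:
$$e(v,\Box\chi)\ \text{ when }s(\Box\chi)\ne0,\qquad \neg e(v,\Diamond\chi)\ \text{ when }s(\Diamond\chi)=0.$$
Then $h(c)>0$, so $c\not\le e(v,\Box\psi)$. Hence $c\cdot R(v,w)\not\le e(w,\psi)$ for some $w$. By Step 2, choose a generic $g$ with $g(c\cdot R(v,w))>g(e(w,\psi))$. Put $r=g(c\cdot R(v,w))$ and $t=g\circ t_w$. In the divisible extension of $g(A)$ given by Lemma 4, we have
$$
\begin{gathered}
\Phi_{\Upsilon'}(t),\qquad t(\psi)<r,\\
r\le t(\chi)\ \text{ when }s(\Box\chi)\ne0,\qquad
r\cdot t(\chi)=0\ \text{ when }s(\Diamond\chi)=0.
\end{gathered}
\tag{3}
$$
The first condition holds by induction. The last two follow from the choice of $c$, residuation, and the identity $x\cdot\neg x=0$.

System (3) has no parameters, since $s$ only determines which conditions occur. By Lemma 3 it has a solution $(r,t)$ in $[0,1]$. Decreasing $r$ slightly, we may assume $r<1$.

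Now take powers, as in [14, §6]. For $k\ge1$, the map $x\mapsto x^k$ is an automorphism of $[0,1]$, so $(r^k,t^k)$ also solves (3). Both $r^k$ and $(t(\psi)/r)^k$ tend to $0$. Therefore the following sentence holds in $[0,1]$, and by Lemma 3 also in $D$:

> For every $\varepsilon>0$, system (3) has a solution with $r<\varepsilon$ and $(r\to t(\psi))<\varepsilon$.

If $\varepsilon$ is at most every nonzero value $s(\Diamond\chi)$, such a solution satisfies (1), and so belongs to $N(s)$. The infimum for $\Box\psi$ in (2) is therefore $0$, as required.

**Conclusion.** Let $v$ be the world at which the entailment fails, and let $\Upsilon=\Gamma\cup\{\varphi\}$. By Step 2, choose a generic $h$ with $h(e(v,\varphi))<1$. It sends the values of the premises to $1$, so Step 3 gives $D\models\sigma$. Hence $[0,1]\models\sigma$, and the conditions of Theorem 1 fail. ∎
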